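\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\Gm}{\mathfrak{m}}
\newcommand{\Gn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Classical limits of quantum groups]
{Lie bialgebras arising from classical limits of locally compact quantum groups}
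\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a sequence of locally compact quantum groups converges to a
connected Lie group $G$, in the sense that the structure maps converge.  No
deformation parameter, rate of convergence or differentiability is assumed.
We show that the smooth functions on $G$ can be lifted to the quantum groups
so that, along any given ultrafilter, either the lifts commute exactly, or
their commutators, divided by suitable numbers $\hbar_n\to0$, converge in norm
to a {\em non-zero Poisson--Lie bracket\/} on $G$.  Thus Dirac's condition,
the Jacobi identity and the multiplicativity of the bracket all follow from
continuity.  This is an analogue of Hilbert's fifth problem for quantum
deformations of (not necessarily compact) Lie groups.
\end{abstract}
\maketitle

{\sc Introduction.}
A quantum deformation of a Lie group $G$ is normally constructed by first
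choosing a Poisson--Lie structure on $G$.  Kahng's paper \cite{Ka} is a good
model.  It starts from a Lie bialgebra, builds a strict deformation
quantization in Rieffel's sense \cite{R1} of the Poisson bracket, and uses the
classical data to find the comultiplication, the antipode and the Haar weight.
Behind this method is the belief that nothing is lost by starting there:
{\em Poisson--Lie structures should be the only directions in which a Lie
group can become a quantum group\/}.

For formal deformations this is a basic observation of Drinfeld \cite{Dr}.
One takes the first non-vanishing coefficient of the commutator.  In the
$C^*$--algebra framework there is no such coefficient.  The natural notion of
a deformation is a continuous field of quantum groups, as studied by Blanchard
\cite{Bl} and Enock \cite{En}, and continuity gives no derivative.  The link
with Poisson geometry has therefore been established one family at a time,
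from explicit formulas.  See Sheu \cite{Sh}, Nagy \cite{Na}, Rieffel \cite{R2}
and Neshveyev--Tuset \cite{NT} for compact groups, and \cite{Ka}, \cite{DF} for
non-compact ones.  We do not know of an earlier result which produces a
Poisson--Lie structure from continuity alone.

In this paper we prove such a result (Theorem \ref{main}), for every connected
Lie group $G$.  If locally compact quantum groups converge to $G$, then the
smooth functions on $G$ have lifts which either commute exactly, or satisfy
Dirac's condition in norm for a non-zero Poisson--Lie bracket.  The
deformation parameter $\hbar_n$ is part of the conclusion.  The quantum groups
need not be unimodular or of Kac type, and their modular groups turn out to be
given, to first order, by Weinstein's modular vector field \cite{We}.

There are three obstacles.  First, a lift of a function can be changed by any
sequence tending to zero, so the commutators of the given lifts carry no
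information.  For compact $G$ one can hope to select good lifts by means of
finite dimensional unitary representations, but in general these are not
available.  Second, once we divide by the size of the commutators, everything
might escape to infinity in $G$ or to high frequencies, leaving the zero
bracket.  Third, Dirac's condition does not by itself imply the Jacobi
identity, as Li has shown \cite{Li}.

The idea of creating smoothness by convolution comes from Gleason's work on
Hilbert's fifth problem \cite{Gl}, \cite{MZ}.  We use it in the following form.
After stating the theorem (in section 1), we construct quantum coordinates
which satisfy an {\em exact\/} convolution equation (in section 2).  This
equation lets us absorb error terms, so that finitely many commutators near
the identity control all the others that we need (in section 3).  We then
obtain the bracket and its multiplicativity (in section 4), and derive the
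Jacobi identity from the KMS property of the Haar weight (in section 5).  In
the last section we show that the bracket is not zero, and that it does not
depend on our choices.

Our theorem is a converse to quantization.  It does not say which
Poisson--Lie groups can actually be quantized.

\section{Convergence to a Lie group.  The main theorem}

Let $(M,\Delta)$ be a locally compact quantum group \cite{KV1}, \cite{KV2}.
Its left Haar weight $\varphi$ has GNS map $\Lambda:\Gn_\varphi\to H$, modular
operator $\nabla$, conjugation $J$ and modular group $\sigma$.  We write $R$
for the unitary antipode, $\psi=\varphi R$ for the right Haar weight, $\tau$
for the scaling group, $W\in M\otimes\hat M$ for the multiplicative unitary
and $\hat J$ for the conjugation of the dual.  Put
$\lambda(\omega)=(\omega\otimes\id)(W^*)$.  We will use the standard relations
\begin{gather*}
\Delta y=W^*(1\otimes y)W,\qquad
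\lambda(\omega)\Lambda y=\Lambda\bigl((\omega\otimes\id)\Delta y\bigr),\qquad
Ry=\hat Jy^*\hat J,\\
(\hat J\otimes J)W(\hat J\otimes J)=W^*,\qquad \hat J\hat M\hat J=\hat M',\\
\Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta,\qquad
\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta,\qquad\varphi\tau_t=\nu^{-t}\varphi.
\end{gather*}

For $u=v^*w$ with $v,w\in\Gn_\varphi$, let
$\varphi_u(z)=\langle zJ\Lambda v,J\Lambda w\rangle$, as in \cite{Ha}.  Since
$\varphi_u(z)=\langle\Lambda z,J\Lambda u\rangle$ for $z\in\Gn_\varphi$, this
defines a positive linear map $\Gm_\varphi\to M_*$, and
$\varphi_u(z)=\varphi_z(u)$.  For $z\in M$ put
\begin{gather*}
u*z=(\varphi_uR\otimes\id)\Delta z,\qquad \tilde z=JR(z)^*J,\\
\beta_v=\hat JJ\Lambda v,\qquad C_v=W^*(1\otimes\Lambda v).
\end{gather*}
Then $z\mapsto\tilde z$ is an isomorphism of $M$ onto $M'$, and
$C_v=(\id\otimes\Lambda)\Delta v$ is a column with entries in $M$.  We have
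\begin{gather}
\varphi_{v^*w}(Rz)=\langle\tilde z\Lambda w,\Lambda v\rangle
=\langle z\beta_w,\beta_v\rangle,\label{vec}\\
u*z=(\id\otimes\varphi_{Rz})\Delta u\qquad(z\in\Gm_\psi),\label{sym}\\
(v^*w)*z=C_v^*(1\otimes\tilde z)C_w\qquad(z\in M),\label{col}\\
(1\otimes\tilde z)C_w=\Delta(w)\bigl(1\otimes J\Lambda(Rz^*)\bigr)
\qquad(z\in\Gn_\psi).\label{col2}
\end{gather}
Indeed, $(\id\otimes\varphi_y)\Delta u=(\id\otimes\omega_{\Lambda u,J\Lambda y})
(W^*)$, and $R$ carries this to $(\id\otimes\varphi_u)\Delta y$.  This gives
\eqref{sym}.  Then \eqref{col} follows from \eqref{vec} and normality, and
\eqref{col2} follows from $JyJ\Lambda a=aJ\Lambda y$.

It follows that $R(u*z)=Rz*Ru$ for $z\in\Gm_\psi$, and that
$\varphi_{u*u'}R=(\varphi_{u'}R\otimes\varphi_uR)\Delta$.  So convolution is
associative.  With $\tn y=\|y\|+\|\Lambda y\|$, we have
$\tn{u*y}\le\|\varphi_u\|\,\tn y$.  Moreover,
\begin{equation}\label{cov}
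\sigma_t(u*z)=\nu^t\,\tau_tu*\sigma_tz,\qquad
\tau_t(u*z)=\nu^t\,\tau_tu*\tau_tz.
\end{equation}
Finally, if $y=y^*\in\Gn_\varphi$, the spectral measure $\mu$ of $\log\nabla$
at $\Lambda y$ satisfies $d\mu(-r)=e^rd\mu(r)$.  Hence
\begin{equation}\label{wy}
\|(\nabla^{1/2}-1)\Lambda y\|^2=2\int_{r<0}(1-e^{r/2})^2\,d\mu(r)
\le C\sup_{|t|\le1}\|\Lambda(\sigma_ty-y)\|^2.
\end{equation}

Let us now fix a connected Lie group $G$ with a left Haar measure, a sequence
$(M_n,\Delta_n)$ of locally compact quantum groups, and a free ultrafilter
$\cU$ on $\mathbb N$.  A {\em family\/} is a sequence indexed by $n$, and we
usually omit the index.  All limits and the symbols $O$, $o$ refer to $\cU$
and to the norm.  Assertions about families are meant for $\cU$--almost all $n$.

Suppose we are given a ${}^*$--algebra $\cA$ of bounded families
$a_n\in\Gn_{\varphi_n}$, and a ${}^*$--homomorphism $a\mapsto a_0$ (the {\em
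symbol\/}) onto a dense subalgebra of $C_0(G)$ contained in $L^2(G)$.  A family
in a tensor product of copies of $M_n$, $H_n$ and $H_n^*$ is called {\em
macroscopic\/} if, for every $\varepsilon>0$, it is within $\varepsilon$ of a
finite sum of elementary tensors with factors $a$, $\Lambda a$,
$(\Lambda a)^*$, where $a\in\cA$.  Macroscopic functionals on $M_n$ are defined
likewise, from the $\omega_{\Lambda a,\Lambda b}$.

\begin{defn}\label{conv}
The quantum groups $(M_n,\Delta_n)$ {\em converge to\/} $G$ if the following
conditions hold for $a,b\in\cA$.
\begin{enumerate}
\item[(a)] $\|a\|\to\|a_0\|_\infty$, and
$\varphi(a^*b)\to\int\overline{a_0}\,b_0$.
\item[(b)] $\Delta(a)(b\otimes1)$ and $\Delta(a)(1\otimes b)$ are macroscopic,
with symbols $a_0(gh)b_0(g)$ and $a_0(gh)b_0(h)$.
\item[(c)] $Ra\in\cA$, with symbol $a_0(g^{-1})$, and $\hat J\Lambda a$ is
macroscopic.
\item[(d)] $\sup_{|t|\le1}\bigl(\tn{\sigma_ta-a}+\tn{\tau_ta-a}\bigr)\to0$.
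\item[(e)] For every macroscopic functional $\omega$, the operators
$a\lambda(\omega)$ and $\lambda(\omega)a$ are macroscopic in $H\otimes H^*$.
\end{enumerate}
\end{defn}

By (a), a macroscopic family in a tensor product has a well defined symbol,
whose norm is the limit of the norms.  Conditions (a)--(d) say that the
product, coproduct, antipode, Haar weights and modular data are continuous at
the limit.  Condition (e) expresses regularity in the sense of Baaj and
Skandalis \cite{BS} in the limit, where $C_0(G)C_r^*(G)$ spans the compact
operators.  The individual quantum groups are not required to be regular.  We
make no claim that these conditions are independent.  What matters is that
none of them involves a rate.

\begin{ex}
Let $G$ be compact, and consider the $q$--deformations with $q_n\to1$ (see
\cite{NT}), or Rieffel's deformations \cite{R2} along a torus with skew matrices
$\theta_n\to0$.  For $\cA$ take the bounded families of matrix coefficients
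of finitely many fixed irreducible representations.  Condition (e) holds
because $\lambda(\omega_{\Lambda a,\Lambda b})$ is supported on finitely many
isotypical components.  The direction of $\theta_n$ need not converge, so one
cannot do without a subsequence or an ultrafilter.  The non-compact example to
keep in mind is the family of \cite{Ka}, with $\cA$ given by compactly
supported smooth kernels.
\end{ex}

Recall that a {\em Poisson--Lie structure\/} is a Poisson bivector $\pi$ with
$\pi(gh)=g\cdot\pi(h)+\pi(g)\cdot h$.  Its derivative at $e$ makes $\Gg$ a Lie
bialgebra \cite{Dr}, \cite{LW}.  Its {\em modular vector field\/} $\mathsf m$
is defined by $\int(\mathsf mf)f'=-\int\{f,f'\}$.

\begin{theorem}\label{main}
Suppose that $(M_n,\Delta_n)$ converges to the connected Lie group $G$.  There
is a ${}^*$--preserving linear map $Q$, assigning to each $f\in C_c^\infty(G)$
a macroscopic family with symbol $f$, for which one of the following holds.
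\begin{enumerate}
\item[(A)] For all $f,f'$, the elements $Q_nf$ and $Q_nf'$ commute for
$\cU$--almost all $n$.
\item[(B)] There are positive numbers $\hbar_n\to0$ and a non-zero
Poisson--Lie structure $\pi$ on $G$ such that, for all $f,f'$ and $t$,
\begin{gather*}
\lim_{\cU}\left\|\frac{[Q_nf,Q_nf']}{i\hbar_n}-Q_n\{f,f'\}\right\|=0,\\
[\Delta(Qf),Qf'\otimes1]=O(\hbar),\qquad
\sigma_t(Qf)=Qf+\hbar t\,Q(\mathsf mf)+o(\hbar).
\end{gather*}
\end{enumerate}
The alternative which occurs, and in case {\rm(B)} the ray $\mathbb R_+\pi$ and
the order of magnitude of $\hbar_n$, do not depend on the choices made in the
construction of $Q$.
\end{theorem}

Let us collect the consequences of Definition \ref{conv} that we need.  Call a
macroscopic family $y\in M$ {\em tame\/} if $\Lambda y$, $\Lambda y^*$,
$\Lambda Ry$ and $\Lambda Ry^*$ are defined and macroscopic.  The tame families
form an $R$--invariant ${}^*$--algebra $\cT$.  For any algebra $\cT$, we write
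$\cT^2$ for the span of the products.

For self-adjoint $y=(y_1,\dots,y_j)$ and $F\in C_c^\infty(\mathbb R^j)$ with
$F(0)=0$, the {\em Weyl calculus\/} \cite{An} is
$F(y)=\int\hat F(t)e^{it\cdot y}dt$.  We can write
$$
F(y)=\sum_k\Bigl(\int\!\!\int_0^1it_k\hat F(t)e^{irt\cdot y}\,dr\,dt\Bigr)y_k.
$$
So the Weyl calculus preserves $\cT$, and it is Lipschitz for $\tn{\ }$ on
bounded sets.  When we appeal to the {\em Leibniz rule\/}, we include Duhamel's
formula for a derivation applied to $e^{it\cdot y}$.

\begin{lem}\label{basic}
\begin{enumerate}
\item Every $f\in C_c(G)$ is the symbol of a tame family.  If $y$ is tame,
then $J\Lambda y-\Lambda y^*\to0$.
\item A macroscopic functional $\omega$ has a symbol in $L^1(G)$, whose norm is
$\lim\|\omega\|$, and $\omega R$ is macroscopic.  Hence every bounded family
$z\in M$ has a {\em weak symbol\/} $z_0\in L^\infty(G)$, given by
$\lim\omega(z)=\int\omega_0z_0$.
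\item If $v$ is tame and $q$ is macroscopic, then $C_vq$ and $(q\otimes1)C_v$
are macroscopic, with the same symbol $q_0(g)v_0(gm)$.
\item Let $\omega$ and $q$ be macroscopic, and let $\Phi$ be
$(\omega\otimes\id)\Delta$ or $(\id\otimes\omega)\Delta$.  For a bounded family
$Z\in M\otimes B(K)$, the family $(\Phi\otimes\id)(Z)$ commutes with
$q\otimes1$ up to $o(1)$.  The product of the two can be approximated by finite
sums $\sum q_i\otimes(\omega_i\otimes\id)(Z)$, with $q_i,\omega_i$ macroscopic.
\item Let $u_1,\dots,u_\ell\in\cT^2$, $\ell\ge2$.  Then $u_1*\dots*u_\ell$ is
tame.  Replace one factor by $z'^*v$ or $v^*z'$, with $v$ tame and $\tn{z'}$
bounded.  The resulting family $y$, and also $\Lambda y$, are still
macroscopic, and the symbol is the convolution of the (weak) symbols.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof $p$ is a tame positive contraction whose symbol is $1$ on a large
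compact set and has compact support.

(1) Write $f=a_0y_0a_0$, with $a\in\cA$ and $y$ macroscopic, and take $aya$.
The second assertion follows from (d) and \eqref{wy}.

(2) By (1), $\omega$ can be approximated by $\varphi_u$ with $u\in\cT^2$, and
$\varphi_u$ by $\varphi_{pup}$.  Since $\|\varphi_{pup}\|\le\|u\|\|\Lambda p\|^2$,
we get $\varphi_u\to0$ when $u_0=0$.  For the norm, factor $p_0^2u_0$ into two
continuous functions of equal modulus.  The assertion on $\omega R$ follows
from (c).

(3) By \eqref{col}, for $\gamma,q\in M$ we have
\begin{equation}\label{tail}
\bigl\|(1\otimes(1-\tilde\gamma))C_vq\bigr\|
=\bigl\|\Delta(1-\gamma)(\beta_v\otimes q)\bigr\|.
\end{equation}
For $\gamma=p$ this is small by (b), while $(1\otimes\tilde p)C_vq$ is
macroscopic by \eqref{col2}.  This settles $C_vq$.  In particular
$\lambda(\omega)$ acts on macroscopic vectors as it does classically.

Next, $(q\otimes1)C_v$ is close to $(q\otimes1)\Delta(p)C_v$, hence to a sum of
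terms $(q_i\otimes a_i)C_v$.  Choose a macroscopic $\omega$ such that
$\rho=\hat J\lambda(\omega)\hat J$ almost fixes $\Lambda v$.  As
$\rho\in\hat M'$, we may replace $a_i$ by $a_i\rho$, which is macroscopic in
$H\otimes H^*$ by (e).  So it is enough to know that the coefficients
$(\id\otimes\varphi_u)\Delta v$ of $C_v$ are macroscopic for $u\in\cT^2$.  This
follows from (b).

(4) Approximate $\omega$ by $\varphi_uR$, and use \eqref{col} and (3).  The
second choice of $\Phi$ is obtained from the first by applying $R$.

(5) Let $z$ be the new factor.  The functional $\varphi_zR$ is given by one
bounded and one macroscopic vector.  So for tame $y$, both $z*y$ and
$\Lambda(z*y)$ are macroscopic, by (b) and (3).  For the same reason, further
convolutions on the left preserve this property.  Applying $R$, we get the
first assertion.

It remains to consider $u*z$.  By (b), it is close to $p(u*z)$ if $z=v^*z'$,
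and to $(u*z)p$ if $z=z'^*v$.  So it is macroscopic by (4).  Also
$\Lambda(u*z)=\lambda(\varphi_uR)\Lambda z$, where $\Lambda z$ is close to
$p\Lambda z$ or to $JpJ\Lambda z$, respectively.  Now use (e), together with
the fact that $J\lambda(\omega)J=\lambda(\omega')^*$ for a macroscopic
$\omega'$.  The symbols are found by pairing with macroscopic functionals.
\end{proof}

\section{Coordinates satisfying a convolution equation}

Choose Euclidean coordinates $\xi=(\xi_1,\dots,\xi_d)$ on $\Gg$, and let $B_r$
be the image under $\exp$ of the open ball of radius $r$.  We scale the
coordinates so that $\exp$ is a chart on $B_{100}$, and
$B_rB_{r'}\subseteq B_{2(r+r')}$ for $r,r'\le10$.  Let $\chi$ be a smooth even
function which is strictly decreasing on $[0,10]$ and zero beyond.  We wish to
lift the functions
$$
x^0_0=\chi(|\xi|),\qquad x^i_0=\chi(|\xi|)\,\xi_i\quad(i=1,\dots,d).
$$

Consider a tuple $x=(x^0,\dots,x^d)$ of self-adjoint elements of $\Gn_\varphi$
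which is {\em symmetric\/}, meaning that $Rx^0=x^0$ and $Rx^i=-x^i$ for
$i\ge1$.  For $0<r\le4$ let $f_r$ be a smooth non-decreasing function which
vanishes exactly on $(-\infty,\chi(2r)]$ and is $1$ on $[\chi(r),\infty)$.  Put
$$
\gamma_r=f_r(x^0),\qquad
b=(\gamma_1,b^0,\dots,b^d),\qquad b^i=\gamma_1x^i\gamma_1.
$$
We think of $\gamma_r$ as a cutoff equal to $1$ on $B_r$ and to $0$ outside
$B_{2r}$.  The relations $\gamma_{2r}\gamma_r=\gamma_r$ and
$R\gamma_r=\gamma_r$ hold exactly.

Let $\cB$ be the ${}^*$--algebra obtained from $b$ by algebraic operations and
the Weyl calculus, and let $\cB^+=\cB+\mathbb C1$.  It is $R$--invariant.  It
contains $\gamma_r=f_r(b^0)$ for $r\le1/2$, and $y=\gamma_2y\gamma_2$ for
$y\in\cB$.  With $r_0=10^{-7}$, let us put
$$
c_0=\gamma_{r_0},\qquad c_1=\gamma_{10^{-5}},\qquad
c_2=\gamma_{10^{-4}},\qquad c=\gamma_{10^{-2}},\qquad\cV=\cB^+c_0.
$$
A finite sum of elements $v^*w$ with $v,w\in\cV$ will be called {\em small\/}.
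If $x$ has the symbol $x_0$, then every function in $C_c^\infty(B_1)$ is the
symbol of some $F(b)$.

\begin{prop}\label{fixed}
There is a symmetric tame family $x$ with symbol $x_0$, and an integer
$\ell\ge2$, such that each $x^i$ is exactly a finite sum
\begin{equation}\label{eq}
x^i=\sum_\alpha\lambda_\alpha\,u_{\alpha,1}*\dots*u_{\alpha,\ell}.
\end{equation}
Here the $\lambda_\alpha$ are bounded families of scalars, and the
$u_{\alpha,j}$ are small elements, formed from $x$ itself by expressions which
do not depend on $n$.
\end{prop}

\begin{proof}
Let $x^\circ$ be any symmetric tame family with symbol $x_0$.  Let
$\mathfrak X_\varepsilon$ be the complete metric space of symmetric tuples with
$\tn{x-x^\circ}\le\varepsilon$.  An element of $\cB$ given by a fixed
expression is a Lipschitz function of $x\in\mathfrak X_\varepsilon$, uniformly
in $n$.

By the Dixmier--Malliavin theorem \cite{DM}, any $f\in C_c^\infty(G)$ is a
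finite sum of convolutions $f'*f''$ of test functions, with $f'$ supported in a
given neighborhood of $e$ and $\operatorname{supp}f''\subseteq
\operatorname{supp}f$.  Take $\ell$ with $\overline{B_{10}}\subseteq
(B_{r_0})^\ell$.  Using a partition of unity and translations, we can write
each $x^i_0$ as a finite sum of $\ell$--fold convolutions of real functions in
$C_c^\infty(B_{r_0})$.  So there is a map $\Psi$, whose components are sums of
terms $u_1*\dots*u_\ell$ with $u_i=c_0F_i(b)c_0$, such that
$\tn{\Psi(x^\circ)-x^\circ}\to0$.

We correct $\Psi$ so that it becomes a contraction.  Choose elements
$e_j=c_0F_j'(b)c_0$ whose symbols form a real orthonormal basis of
$L^2(B_{2r_0})$, and hermitian macroscopic functionals $\omega_j$ with the same
symbols.  Let $P_k$ be the projection onto the first $k$ basis vectors.  Define
$\Xi$ by subtracting from each term $u_1*\dots*u_\ell$ of $\Psi$ the sum
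$$
\sum_{i\le\ell}\sum_{j\le k}\omega_j\bigl(u_i(x)-u_i(x^\circ)\bigr)\,
u_1*\dots*u_{i-1}*e_j*u_{i+1}*\dots*u_\ell.
$$

Let $x\ne x'$ be arbitrary families in $\mathfrak X_\varepsilon$, and divide
all differences by $\tn{x-x'}$.  Write $u_i=v^*w$, let $z',z''$ be the
difference quotients of $v,w$, and put
$z_i=z'^*w(x^\circ)+v(x^\circ)^*z''$.  Up to an error $C_k\varepsilon$, the
difference quotient of $\Xi$ is the sum of the terms
$$
u_1*\dots*u_{i-1}*\Bigl(z_i-\sum_{j\le k}\omega_j(z_i)e_j\Bigr)*u_{i+1}*
\dots*u_\ell,
$$
where the $u$'s and $e$'s are now evaluated at $x^\circ$.  The weak symbol
$z_{i,0}$ lies in a fixed bounded subset of $L^2(B_{2r_0})$.  By Lemma
\ref{basic}(5), the norm of such a term tends to that of $K(1-P_k)z_{i,0}$,
where $K:L^2(B_{2r_0})\to C_0(G)\cap L^2(G)$ is convolution with fixed test
functions.  Since $K$ is compact, $\|K(1-P_k)\|\to0$ as $k\to\infty$.

The same reasoning applies to $R\Xi$, in which the convolutions are reversed.
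Choose $k$ large, and then $\varepsilon$ small.  The symmetrized map
$\frac12(\Xi\pm R\Xi)$ then has Lipschitz constant at most $1/2$, and it moves
$x^\circ$ by $o(1)$.  Its fixed point satisfies $\tn{x-x^\circ}\to0$, and has
the form \eqref{eq}.
\end{proof}

From now on $x$ is this fixed point, and we allow bounded families of scalars
as coefficients.

\begin{defn}
Let $\cS$ be the smallest ${}^*$--algebra of families which contains $\cB$, is
stable under the Weyl calculus, and contains $u_1*\dots*u_j*y$ whenever the
$u_i$ are small and $y\in\cS^2$.
\end{defn}

The elements of $\cS$ are tame.  Since $G$ is connected, repeated convolution
moves supports anywhere in $G$, and the symbols embed any given compact set in
some $\mathbb R^j\setminus\{0\}$.  So the symbols of $\cS$, and of $\cS^2$,
are exactly the functions in $C_c^\infty(G)$.  By \eqref{eq}, $x^i\in\cS$.
Since $b$ is formed from $x$, {\em every element of $\cS$ is obtained by
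algebraic operations and the Weyl calculus from elements $u*y$, with $u$ small
and $y\in\cS$\/}.

\begin{rem}(Separation of variables)
By Fourier series, a function in $C_c^\infty(B_1\times B_1)$ can be written as
$\sum_ie_{i,0}\otimes w_{i,0}$, with $e_i=F_i(b)$ and $w_i=F_i'(b)$, where the
$F_i$ and $F_i'$ decrease rapidly in $C_c^\infty$.  The constants in our
estimates for $F(b)$ are bounded by $C^k$--norms of $F$.  So these estimates
may be summed over $i$.
\end{rem}

\section{The deformation parameter.  Commutator estimates}

By a {\em pair\/} $(\theta,T)$ we mean a normal unital representation $\theta$
of $M$ and a bounded operator $T$ on the same space.  Put
$$
N_T(y)=\bigl\|[(\theta\otimes\id)\Delta y,T\otimes1]\bigr\|,\qquad
N(T)=\max_iN_T(x^i).
$$
Thus $N(T)=N(T^*)$ measures the commutators of $T$ with all right translates
of the coordinates.  For $T\in M$ we take $\theta=\id$.  Given a pair
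$(\theta,T)$, the operator $c\otimes T$ is paired with
$(\id\otimes\theta)\Delta$.  The operators
$T^i=(\gamma_1\otimes1)\Delta(x^i)(\gamma_1\otimes1)$ are paired with
$y\mapsto y\otimes1$.

\begin{defn}
The {\em defect\/} of $x$ is the family of numbers
$$
s=\sum_iN(T^i)+\sum_{y\in b}\Bigl(N(y)+\sup_{|t|\le1}
\bigl(\tn{\sigma_ty-y}+\tn{\tau_ty-y}\bigr)\Bigr).
$$
\end{defn}

By Definition \ref{conv}(b),(d), we have $s\to0$.  Until the last section,
{\em $\hbar$ denotes any family of positive numbers with $s\le\hbar\to0$\/}.
Eventually we will take $\hbar=s$.

We often name the legs of a tensor product by classical variables, so that
$y(gkh)$ stands for $(\Delta\otimes\id)\Delta y$.  A cutoff written without
tensor signs acts on the first leg.  The legs of $C_v$ are called $g$ and $m$.
If $X\in M\otimes B(K)$, then $\tilde X$ is obtained by applying
$z\mapsto\tilde z$ to its first leg, which is then identified with $m$.

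\begin{lem}\label{easy}
\begin{enumerate}
\item Every $y\in\cS$ is {\em dominated\/}: there is a constant $C$ with
$\|[\theta(y),T]\|+N_T(y)\le CN(T)$ for all pairs.  So is
$(\id\otimes\omega)\Delta y$, for any bounded family $\omega\in M_*$.
\item $N(e)=O(\hbar)$ for $e\in\cB$.  If $y,y'$ are dominated, then
$$\gamma_1\bigl[\Delta(y)_{12},\Delta(y')_{13}\bigr]\gamma_1=O(\hbar).$$
\item For $y\in\cS$, the quantities $\tn{\sigma_ty-y}$, $\tn{\tau_ty-y}$,
$\nu^t-1$ and $(\nabla^{1/2}-1)\Lambda y$ are $O(\hbar)$, uniformly for
$|t|\le1$.
\item If $r\le1/2$ and $v\in\cB^+\gamma_r$, then
$(1-\gamma_{2r})\beta_v=O(\hbar)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the Leibniz rule, $N_T(u)\le CN(T)$ for $u\in\cB$.  For
$(\id\otimes\omega)\Delta u$, both seminorms are at most $\|\omega\|N_T(u)$.
By \eqref{sym}, this covers the convolutions which generate $\cS$.

(2) The first assertion is the Leibniz rule in $T$.  By (1), the commutator of
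$\Delta(y)_{13}$ with $T^i$ is $O(\hbar)$.  We may move $\gamma_1$ through
$\Delta y$ and $\Delta x^i$ at the cost of $O(\hbar)$.  So
$N(\gamma_1\Delta(y)\gamma_1)=O(\hbar)$, and we apply (1) again.

(3) For $\nu$, use $\|\Lambda\tau_tc_0\|^2=\nu^{-t}\|\Lambda c_0\|^2$.  The
rest follows by induction from \eqref{cov}, and then from \eqref{wy}.

(4) The norm in question is $\|(1-\tilde\gamma_{2r})\Lambda v\|\le
C\|(1-\gamma_{2r})J\Lambda\gamma_r\|$, and
$J\Lambda\gamma_r=\Lambda\gamma_r+O(\hbar)$ by (3).
\end{proof}

Our first main estimate says that left translates are controlled as well.  For
a pair $(\theta,T)$ let
$$
X_j(y)=\bigl[\,y(g_1\cdots g_jkh),T\,\bigr],
$$
where the leg $k$ is represented by $\theta$.

\begin{prop}\label{left}
Let $y$ be dominated and $j\ge1$.  For all pairs with $\|T\|\le1$,
$$
\|X_j(y)\,c^{\otimes j}\|+\|c^{\otimes j}X_j(y)\|\le C_{y,j}\bigl(N(T)+\hbar\bigr).
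$$
The same is true if the leg $h$ is omitted.
\end{prop}

\begin{proof}
Put $n_j=N(c^{\otimes j}\otimes T)+N(c^{\otimes j})$.  By the Leibniz rule and
domination, the left side is at most $C_yn_j$, with or without $h$.  So we
have to estimate $n_j$.  We claim that for a certain fixed $j_0$,
\begin{equation}\label{step}
N(c\otimes T)\le C\bigl(N(T)+\hbar\bigr)+o(1)\,(n_2+n_{j_0}),
\end{equation}
where $C$ and $o(1)$ do not depend on the pair.

Let $c_+=\gamma_{1/50}$.  Since $c(1-c_+)=0$, we have
$$
N(c\otimes T)\le3N(c)+\max_i\|cX_1(x^i)c_+\|.
$$
By \eqref{eq}, it is enough to treat one term $(v^*w)*y$ of $x^i$, where
$v,w\in\cV$ and $y=u_2*\dots*u_\ell$.  Write $X=X_1(y)$.  By \eqref{col},
$$
c\,X_1\bigl((v^*w)*y\bigr)\,c_+=(C_vc)^*\tilde X\,(C_wc_+).
$$

The symbols of $C_vc$ and $C_wc_+$ are supported in $B_{1/10}\times B_{1/10}$.
Choose $j_0\ge2$ such that the $j_0$--th convolution power $P$ of $c_0^2$ has a
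strictly positive symbol on $\overline{B_{1/10}}$.  Let $a\in\cS$ be a smooth
function of $P$ with $0\le a^2\le CP$ and with symbol $1$ on $B_{1/10}$.
Separating variables, we find a column
$$
\Theta=\sum_ie_i\otimes\Lambda(v_i),\qquad e_i\in\cB,\quad v_i\in\cB a,
$$
with the same symbol as $C_vc$.  So $C_vc-\Theta\to0$.  Choose $\Theta'$
similarly for $C_wc_+$.  Then
$$
\|(C_vc)^*\tilde XC_wc_+\|\le\|\Theta^*\tilde X\Theta'\|
+o(1)\bigl(\|\tilde X^*C_vc\|+\|\tilde X\Theta'\|\bigr).
$$

The first operator on the right is
$\sum_{i,i'}e_i^*e'_{i'}\otimes X_0\bigl((v_i^*v'_{i'})*y\bigr)$.  By
\eqref{sym}, these convolutions are {\em right\/} translates of
$v_i^*v'_{i'}$.  So its norm is at most $CN(T)$.  Next, \eqref{col} and Lemma
\ref{easy}(4) give
$$
\|\tilde X^*C_vc\|=\|X_2(y)^*(\beta_v\otimes c)\|\le C(n_2+\hbar).
$$
Finally $\varphi_{a^2}\le C\varphi_P$, so that
$$
\|\tilde X\Theta'\|\le C\|X_{j_0}(y)\,\beta_{c_0}^{\otimes j_0}\|
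\le C(n_{j_0}+\hbar).
$$
This proves \eqref{step}.

Now let $A_j=N(c^{\otimes j}\otimes T)+N(c^{\otimes(j+1)})$.  Apply
\eqref{step} to $c^{\otimes j}\otimes T$ and to $c^{\otimes(j+1)}$.  With a
constant $C\ge1$ and an $o(1)$ independent of $j$, we get
$$
A_{j+1}\le C(A_j+\hbar)+o(1)\,(A_{j+2}+A_{j+j_0}+A_1+A_{j_0-1}).
$$
The $A_j$ are bounded by $4\max\|x^i\|$.  So $\Sigma=\sum_j(2C)^{-j}A_j$ is
finite, and $\Sigma\le A_0+\hbar+(\frac12+o(1))\Sigma$.  Hence
$\Sigma\le3(A_0+\hbar)$, which proves the proposition.
\end{proof}

We can now replace a column by an operator applied to a fixed vector.

\begin{lem}\label{column}
Let $r\le10^{-4}$, $\gamma=\gamma_{100r}$ and $v\in\cB^+\gamma_r$.  Then
$$
C_v\gamma_r=(1\otimes\tilde\gamma)C_v\gamma_r+O(\hbar)
=\Delta(v)(\gamma_r\otimes J\Lambda\gamma)+O(\hbar).
$$
\end{lem}

\begin{proof}
Since $C_{yv}=\Delta(y)C_v$, we may assume $v=\gamma_r$.  By \eqref{col2},
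\eqref{tail} and Lemma \ref{easy}(4), it suffices to show that $PE=O(\hbar)$,
where $P=\Delta(1-\gamma)$ and $E=\gamma_{2r}\otimes\gamma_r$.  Put
$P_1=\Delta(1-\gamma_{50r})$ and $E_1=\gamma_{4r}\otimes\gamma_{4r}$.  Then
$P_1E_1\to0$, because its symbol vanishes.  By Proposition \ref{left},
$[P,E_1]=O(\hbar)$.  The assertion follows from
$$
PE=P_1PE_1E=(P_1E_1)PE+P_1[P,E_1]E.
$$
\end{proof}

The defect only involves commutators near the identity.  Our second main
estimate carries it over the whole group.

\begin{prop}\label{spread}
For every $z\in\cS$ we have $N(z)=O(\hbar)$.  Moreover $N(T_z)=O(\hbar)$, where
$T_z=(c_1\otimes1)\Delta(z)(c_1\otimes1)$ is paired with $y\mapsto1\otimes y$.
\end{prop}

\begin{proof}
If $u$ is small, then $u*z=(\varphi_uR\otimes\id)(T_z)+O(\hbar)$ by Lemma
\ref{easy}(4).  So $N(u*z)\le CN(T_z)+O(\hbar)$.  By the definition of $\cS$,
it is therefore enough to prove that $N(z)=O(\hbar)$ implies $N(T_z)=O(\hbar)$.

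Regard $T_z$ as acting on legs $g,k$.  For an operator $Y$ with legs $g,l$ (and
possibly $m$), let $DY$ be the commutator with $T_z$ of the operator obtained
by substituting $l=kh$.  By our assumption and Lemma \ref{easy},
\begin{equation}\label{known}
D(e\otimes1)=O(\hbar)\quad(e\in\cB),\qquad
D(\Delta y)=O(\hbar)\quad(y\text{ dominated}).
\end{equation}
We want to estimate $D(1\otimes x^i)$.  It equals $D(\gamma^2\otimes x^i)$,
where $\gamma=\gamma_{2\cdot10^{-5}}$, since $\gamma c_1=c_1$.  Take a term
$(v^*w)*y$ of $x^i$ as before, and let $Y=\widetilde{\Delta y}$, with legs
$m,l$.  Then
$$
\gamma^2\otimes\bigl((v^*w)*y\bigr)=Z^*YZ',\qquad
Z=\gamma\otimes\Lambda v,\quad Z'=\gamma\otimes\Lambda w.
$$

Separate the variables $g$ and $gm$ in the symbol of $Z$.  Both range over
$B_{10^{-4}}$.  We obtain a column
$$
\Theta=\sum_iC_{v_i}e_i,\qquad v_i\in\cB c_2,\quad e_i\in c_2\cB,
$$
with $Z-\Theta\to0$, and similarly $\Theta'$ for $Z'$.  By Lemmas \ref{column}
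and \ref{easy}(2), we have $D\Theta=O(\hbar)$ and
$(1\otimes\tilde c)\Theta=\Theta+O(\hbar)$.  The same holds for $\Theta'$, $Z$
and $Z'$.  By \eqref{col},
$$
\Theta^*Y\Theta'=\sum_{i,i'}e_i^*\,\Delta\bigl((v_i^*v'_{i'})*y\bigr)\,e'_{i'}.
$$
So $D(\Theta^*Y\Theta')=O(\hbar)$ by \eqref{known}.  Now apply $D$ to the
remainder $(Z-\Theta)^*YZ'+\Theta^*Y(Z'-\Theta')$.  The result has norm at most
$$
O(\hbar)+o(1)\bigl(\|(DY)\tilde c\|+\|\tilde c\,DY\|\bigr),
$$
where $\tilde c$ acts on the leg $m$.  By Proposition \ref{left}, we conclude
that $N(T_z)\le O(\hbar)+o(1)N(T_z)$.
\end{proof}

\section{The Poisson bracket}

We now know that $[y,y']/\hbar$ is bounded for $y,y'\in\cS$.  We have to show
that it is macroscopic, and that it depends only on the symbols.  Let us begin
with the second point.

Fix a bounded family of pairs with $N(T)=O(\hbar)$.  For $Y\in M\otimes M$ put
$$
\partial Y=\hbar^{-1}\bigl[(\theta\otimes\id)Y,T\otimes1\bigr].
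$$
We identify $y\in M$ with $y\otimes1$, and let $u*Y$ denote convolution in the
first leg.  Let $\cS_{(2)}$ be the algebra generated by $\cS\otimes1$,
$\Delta(\cS)$ and the bounded families in $1\otimes M$.

\begin{lem}\label{null}
Let $Y\in\cS_{(2)}$.
\begin{enumerate}
\item For $\varepsilon>0$ there is $r>0$ such that
$\lim\|\partial(u*Y)-\partial Y\|\le\varepsilon$ whenever $u=v^*v$,
$v\in\cB^+\gamma_r$ and $\varphi(u)=1$.
\item Suppose $Y=A^*Y'B$, where $A,B\in(\cS\otimes1)\cup\Delta(\cS)$ and
$Y'\to0$.  Then $\partial Y\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X_Y=(\id\otimes\partial)(\Delta\otimes\id)Y$.  It is $O(1/\hbar)$,
while $X_Yc$ and $cX_Y$ are bounded by Proposition \ref{left} and the Leibniz
rule.  We claim that
\begin{equation}\label{cont}
\lim_{r\to0}\,\lim_{\cU}\,\bigl\|\gamma_r(X_Y-1\otimes\partial Y)\gamma_r\bigr\|=0.
\end{equation}
The operator $(\Delta\otimes\id)Y$ commutes with $\gamma_r$ up to $O(\hbar)$,
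and after multiplication by $\gamma_r$ it is close to $1\otimes Y$ for small
$r$.  So \eqref{cont} is preserved by products and by the Weyl calculus.  It
is trivial on $1\otimes M$.  Thus we may assume that $Y=(v^*w)*Y_1$, where
$v,w\in\cV$ and $Y_1$ is $y\otimes1$ or $\Delta y$ with $y\in\cS$.  Writing
$X=X_{Y_1}$, we have
$$
X_Y=C_v^*\tilde XC_w,\qquad\partial Y=(\Lambda v)^*\tilde X\,\Lambda w.
$$
The limit norm of $C_v\gamma_r-\gamma_r\otimes\Lambda v$ tends to $0$ with $r$,
and likewise for $w$.  As in the proof of Proposition \ref{left}, the operators
$\tilde XC_w\gamma_r$ and $\tilde X^*\Lambda v$ are bounded, independently of
$r$.  This proves \eqref{cont}.

Finally $\partial(u*Y)=\beta_v^*X_Y\beta_v$.  By Lemma \ref{easy}(4), replacing
$\beta_v$ by $\gamma_{2r}\beta_v$ changes this by $O(\hbar)$.  So (1) follows.

(2) Let $E_B$ be the column obtained by applying $z\mapsto J\Lambda(Rz^*)$ to
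the first leg of $B$.  Then $E_B^*E_B=(\psi\otimes\id)(B^*B)$, which is bounded
by right invariance.  By \eqref{col} and \eqref{col2},
$$
u*Y=E_A^*\,\Delta(u)\,\tilde Y'E_B,
$$
and $\partial$ acts only on the factor $\Delta(u)$.  Hence
$\|\partial(u*Y)\|\le C\|Y'\|N_T(u)/\hbar\to0$ for each fixed $u$.  Now use (1).
\end{proof}

Call a bounded family $z$ {\em locally macroscopic\/} if $zq$ and $qz$ are
macroscopic for all macroscopic $q$.  Its weak symbol is then continuous.  The
next lemma is the quantum form of the cocycle identity.  For $f\in C_0(G)$ and
$l\in G$, write $f^l(m)=f(m^{-1}l)$.

\begin{lem}\label{cocycle}
Let $g_0\in B_{r_0/4}$.  Let $v,v',w,w'\in\cV$ satisfy $w_0(m)=v_0(g_0m)$ and
$w'_0(m)=v'_0(g_0m)$.  For $y,y'\in\cS$ put
$$
z=\hbar^{-1}\bigl[(v^*v)*y,(v'^*v')*y'\bigr],\qquad
z'=\hbar^{-1}\bigl[(w^*w)*y,(w'^*w')*y'\bigr].
$$
Let $\beta=\gamma_{r_0/2}\beta$ be a macroscopic unit vector.  Then
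$$
(\omega_\beta\otimes\id)\Delta z=z'+L+E.
$$
Here $L$ is macroscopic, with symbol $l\mapsto\kappa_\beta(y_0^l,(y_0')^l)$,
where $\kappa_\beta$ is a bilinear form on $C_0(G)$, independent of $y,y'$ and
bounded uniformly in $\beta$.  The limit norm of $E$ tends to $0$ as the
support of $\beta_0$ shrinks to $g_0$.
\end{lem}

\begin{proof}
Let $B=C_vc_0$ have legs $g,m$, and let $B'=C_{v'}c_0$ have legs $g,m'$.  Let
$Y=\widetilde{\Delta y}$ have legs $m,l$, and let $Y'=\widetilde{\Delta y'}$
have legs $m',l$.  By \eqref{col},
$$
A:=c_0\,\Delta\bigl((v^*v)*y\bigr)\,c_0=B^*YB,
$$
and similarly for $A'$.  Since $(1-c_0^2)\gamma_{r_0/2}=0$, removing the factor
$c_0^2$ from the middle of $\beta^*AA'\beta$ costs a product of two commutators
with $\gamma_{r_0/2}$.  So
$$
(\omega_\beta\otimes\id)\Delta z=\hbar^{-1}\beta^*[A,A']\beta+O(\hbar).
$$

By Lemmas \ref{column} and \ref{easy}(2), the operators
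$$
K_1=\hbar^{-1}(BB'^*-B'^*B),\qquad K_2=\hbar^{-1}(BB'-B'B)
$$
are bounded.  Put $S=B'B$.  Since $Y$ commutes with $B'$, and $Y'$ with $B$,
\begin{align*}
\hbar^{-1}[A,A']={}&\hbar^{-1}S^*[Y,Y']S+S^*YY'K_2-K_2^*Y'YS\\
&+B^*YK_1Y'B'-B'^*Y'K_1^*YB.
\end{align*}
Apply $\omega_\beta$ to the leg $g$, and let $L$ be the sum of the last four
terms.  The $K_i$ do not involve the leg $l$, and $Y,Y'$ act next to the
macroscopic vectors $B\beta$, $B'\beta$, $S\beta$.  So $L$ is macroscopic, and
its symbol has the stated form.

For the first term, note that $Y'\tilde c_1^{\,2}=\tilde T_{y'}+O(\hbar)$.  By
Propositions \ref{spread} and \ref{left}, it follows that
$[Y,Y'](\tilde c_1^{\,2}\otimes\tilde c_1^{\,2})=O(\hbar)$, and similarly for
the adjoint.  The vectors $S\beta$ and $\beta\otimes\Lambda w\otimes\Lambda w'$
are fixed by $\tilde c_1^{\,2}\otimes\tilde c_1^{\,2}$ up to $O(\hbar)$, by
Lemmas \ref{column} and \ref{easy}(4), with constants independent of $\beta$.
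The limit of their distance tends to $0$ as $\beta_0$ concentrates at $g_0$.
So we may replace the first vector by the second, which gives $z'$.
\end{proof}

\begin{prop}\label{bracket}
There is a multiplicative bivector field $\pi$ on $G$ such that, for
$y,y'\in\cS$, the family $[y,y']/(i\hbar)$ is locally macroscopic with symbol
$\{y_0,y_0'\}=\pi(dy_0,dy_0')$.  It is macroscopic if $y'\in\cS^2$.
\end{prop}

\begin{proof}
Apply Lemma \ref{cocycle} with $g_0=e$, $w=v$ and $w'=v'$, so that $z'=z$.  By
Lemma \ref{basic}(4), $(\omega_\beta\otimes\id)\Delta z$ is locally
macroscopic.  Hence so is $z$.  By polarization and the Leibniz rule, the same
is true of $[y,y']/\hbar$ for all $y,y'\in\cS$.  The Leibniz rule also gives
the last assertion.

If $y_0=0$, then $[pyp,y']=o(\hbar)$ for all $p\in\cS$, by Proposition
\ref{spread} and Lemma \ref{null}(2).  So the symbol of $[y,y']/(i\hbar)$
depends only on $y_0$ and $y_0'$.  It is a real, skew-symmetric biderivation
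of $C_c^\infty(G)$ with continuous values.  So it is given by a continuous
bivector field $\pi$.  For $i,j\ge1$ we have $R[b^i,b^j]=-[b^i,b^j]$, and
therefore $\pi(e)=0$.

Now let $v,v'$ have non-zero symbols supported in $B_{r_0/4}$, and let
$g\in B_{r_0/4}$.  Let $\beta_0$ concentrate at $g$ in Lemma \ref{cocycle}, and
take a weak limit point $\kappa$ of the forms $-i\kappa_\beta$.  For
$f=|v_0|^2*y_0$ and $f'=|v'_0|^2*y_0'$, we obtain
$$
\bigl\langle\pi(gl)-g\cdot\pi(l),\,df\otimes df'\bigr\rangle
=\kappa\bigl(y_0^l,(y_0')^l\bigr).
$$
Compare this with the same identity at the point $e$ in place of $l$, for the
right translates of $y_0,y_0'$ by $l$.  The right sides agree, and the
differentials $df$, $df'$ at $gl$ span the cotangent space.  So
$\pi(gl)=g\cdot\pi(l)+\pi(g)\cdot l$.  Since $G$ is connected, this holds for
all $g$.  Finally, a continuous $1$--cocycle $G\to\Lambda^2\Gg$ is real
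analytic, so $\pi$ is real analytic.
\end{proof}

\section{The modular group and the Jacobi identity}

The Jacobi identity concerns the order $\hbar^2$, about which we have proved
nothing.  However, the Haar weight allows us to integrate by parts.  For
$|t|\le1$ and all real $r$,
$$
|e^{itr}-1-it(e^r-1)|\le C(e^{r/2}-1)^2.
$$
If $y\in\cS$ and $Z$ is tame, then $(\nabla^{1/2}-1)\Lambda y=O(\hbar)$ and
$(\nabla^{1/2}-1)\Lambda Z\to0$.  By the spectral theorem for $\log\nabla$ and
the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{kms}
\bigl\langle\Lambda(\sigma_ty-y),\Lambda Z\bigr\rangle
=it\,\varphi\bigl([y,Z^*]\bigr)+o(\hbar).
\end{equation}

\begin{prop}\label{modular}
Let $t_n\in[-1,1]$ have limit $t$, and let $\alpha$ be $\sigma_{t_n}$ or
$\tau_{t_n}$.  For $y\in\cS$, the family $(\alpha y-y)/\hbar$ and its image
under $\Lambda$ are macroscopic.  For $\alpha=\sigma_{t_n}$, the symbol is
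$t\,\mathsf my_0$.
\end{prop}

\begin{proof}
For $y=u_1*\dots*u_j*y'$ with $y'\in\cS^2$, expand $\alpha y-y$ by \eqref{cov},
changing one factor at a time.  Then Lemmas \ref{easy}(3) and \ref{basic}(5)
give the first assertion.  The general case follows by the Leibniz rule.

To find the symbol on a relatively compact open set $O$, choose a self-adjoint
element of $\cS$ with symbol $1$ on $O$.  Let $p,p'$ be smooth functions of it,
equal to $0$ near $0$ and to $1$ near $1$, with $p'p=p$.  Apply \eqref{kms} to
$pyp$ and $Z=pZ'p$, where $Z'\in\cS$ has its symbol supported in $O$.  Their
commutator $V$ satisfies $V=p'Vp'$.  So
$\varphi(V)=\langle V\Lambda p',\Lambda p'\rangle$, and
$\varphi(V)/\hbar\to i\int\{y_0,\overline{Z_0}\}$.  This is the assertion.
\end{proof}

\begin{prop}\label{jacobi}
The bracket satisfies the Jacobi identity.  Thus $\pi$ is a Poisson--Lie
structure.
\end{prop}

\begin{proof}
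Let $y_1,y_2,y_3,v\in\cB$ be self-adjoint.  Write
$$
[y_1,y_2]=i\hbar(y_{12}+\zeta),
$$
where $y_{12}\in\cS$ has symbol $\{y_{1,0},y_{2,0}\}$.  Take $y_{12}\in\cS^2$;
then $\zeta\to0$, by Proposition \ref{bracket} and $y_2=\gamma_2y_2$.  The
family $v\zeta v$ is tame, with symbol zero.  So \eqref{kms} and Lemma
\ref{easy}(3) give $\varphi([v\zeta v,y_3])=o(\hbar)$.  Now
$$
v[\zeta,y_3]v=[v\zeta v,y_3]-[v,y_3]\zeta v-v\zeta[v,y_3],
$$
and $[v,y_3]=\gamma_2[v,y_3]\gamma_2=O(\hbar)$.  Hence
$\varphi(v[\zeta,y_3]v)=o(\hbar)$, and therefore
$$
(i\hbar)^{-2}\varphi\bigl(v[[y_1,y_2],y_3]v\bigr)\longrightarrow
\int v_0^2\,\bigl\{\{y_{1,0},y_{2,0}\},y_{3,0}\bigr\}.
$$
The cyclic sum of the left sides is zero.  So the Jacobi identity holds on
$B_1$, and by analyticity on all of $G$.
\end{proof}

\section{Non-vanishing and uniqueness}

So far $\hbar$ could have been much larger than the defect, in which case
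$\pi=0$.  We now show that this is the only way in which $\pi$ can vanish.  The
point is that $N(T)$ involves arbitrarily distant translates.

\begin{lem}\label{far}
Let $(\theta,T)$ be a bounded family of pairs with $N(T)=O(\hbar)$ and
$T=\theta(\gamma_4)T=T\theta(\gamma_4)$.  If $[\theta(y),T]=o(\hbar)$ for all
$y\in\cS$, then $N(T)=o(\hbar)$.
\end{lem}

\begin{proof}
Let us suppress $\theta$, and put $Z_y=\partial(\Delta y)$ and $p=\gamma_4$.
Let $q$ be macroscopic.  We first show that
\begin{equation}\label{near}
Z_y(1\otimes q)\to0\qquad(y\in\cB).
\end{equation}
By the Leibniz rule and \eqref{eq}, we may instead take $y=y'*u_\ell$, where
$y'=u_1*\dots*u_{\ell-1}$.  Then $Z_y=(\id\otimes\Phi)Z_{y'}$, with
$\Phi=(\id\otimes\varphi_{Ru_\ell})\Delta$.  By Lemma \ref{basic}(4), it is
enough to see that $(\id\otimes\omega)Z_{y'}\to0$ for macroscopic $\omega$.  By
Lemma \ref{basic}(2) we may take $\omega=\varphi_{Rw}$ with $w\in\cS^2$.  This
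slice is $\partial(y'*w)$, which tends to $0$ by assumption.

Next let $y=y_2y_1$, with $y_1,y_2\in\cB$.  Choose $q$ with symbol $1$ on a
compact set so large that $Y'=\Delta(y_1)(p\otimes(1-q))\to0$.  Apply Lemma
\ref{null}(2) to $\Delta(y_2)Y'(p\otimes1)$.  Since $\partial(p^2)\to0$, we get
$Z_y(p^2\otimes(1-q))\to0$.  Together with \eqref{near}, this gives
$Z_yp^2\to0$.  Taking adjoints, we also have $p^2Z_y\to0$.  But
$(1-p^2)Z_y(1-p^2)=0$, by the support condition on $T$.  So $Z_y\to0$.

In particular $N_T(u)=o(\hbar)$ for all small $u$.  By \eqref{eq} and
\eqref{sym}, $N(T)=o(\hbar)$.
\end{proof}

\begin{prop}\label{nonzero}
If $\pi=0$, then $s=o(\hbar)$.
\end{prop}

\begin{proof}
By Proposition \ref{bracket} and Lemma \ref{far}, we have
$N(\gamma_2y\gamma_2)=o(\hbar)$ for all $y\in\cS$.  This includes the
components of $b$.  It also shows that $\gamma_2y\gamma_2\otimes1$ commutes
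with $T^i$ up to $o(\hbar)$.  Moreover
$$
(y-\gamma_2y\gamma_2)\gamma_1=(1-\gamma_2)[y,\gamma_1]=o(\hbar),
$$
and similarly on the other side.  So $[y\otimes1,T^i]=o(\hbar)$, and Lemma
\ref{far} gives $N(T^i)=o(\hbar)$.

Since $\mathsf m=0$, Proposition \ref{modular} shows that
$\tn{\sigma_{t_n}y-y}=o(\hbar)$, for all $y\in\cS$ and all $t_n\in[-1,1]$.  It
remains to treat $\tau$.  Let $\delta(y)$ be the symbol of
$(\tau_{t_n}y-y)/\hbar$, and let $\kappa=\lim(\nu^{t_n}-1)/\hbar$.  By the
first formula of \eqref{cov}, $(\kappa u_0+\delta(u))*y_0=0$ for all small $u$
and all $y\in\cS^2$.  So $\delta(u)=-\kappa u_0$.  Since $\delta$ is a
derivation and $u^2$ is also small, $\kappa=0$.  Hence $\delta$ vanishes on
small elements.  By \eqref{eq} and the second formula of \eqref{cov}, it
vanishes on the $x^i$, and so on $b$.  By Proposition \ref{modular} again,
$\tn{\tau_{t_n}y-y}=o(\hbar)$ for $y\in b$.
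\end{proof}

\begin{prop}\label{unique}
Let $x$ and $x'$ be two solutions as in Proposition \ref{fixed}, for possibly
different charts and cutoffs, with defects $s$ and $s'$.  If
$s+s'\le\hbar\to0$, then they give the same bivector at the scale $\hbar$.
\end{prop}

\begin{proof}
We use primes for the objects formed from $x'$.  Let $v,w\in\cV$.  Choose
$v',w'\in\cS'p'$ with the same symbols.  Here $p'$ and $p''$ are smooth
functions of one self-adjoint element of $\cS'$, with $p''p'=p'$, whose symbols
are $1$ on $B_{2r_0}$ and are supported in $B_{10^{-5}}$.  Since
$p''(1-c_1)\to0$, the identity
$$
(1-c)p'=p''(1-c_1)(1-c)p'-[c,p'']p'
$$
gives $\|(1-c)p'\|\le CN(p'')$.  As in Lemma \ref{easy}(4), it follows that
$(1-c)\beta_{v'}$ and $(1-c)\beta_{w'}$ are $O(\hbar+N(p''))$.  Put $u=v^*w$
and $u'=v'^*w'$.  Since $\beta_v-\beta_{v'}\to0$ and $\beta_w-\beta_{w'}\to0$,
Proposition \ref{left} gives, for $y\in\cS$ and bounded $T$,
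\begin{equation}\label{compare}
N_T(u*y-u'*y)\le o(1)\bigl(N(T)+N(p'')+\hbar\bigr).
\end{equation}
The same bound holds for the commutator of $u*y-u'*y$ with $T$.

Let $T\in\cS'$, and apply \eqref{compare} to the terms of \eqref{eq}.  By
\eqref{sym}, $N_T(u'*y)\le CN'(T)=O(\hbar)$.  So
$N(T)\le O(\hbar)+o(1)(N(T)+N(p''))$.  Taking first $T=p''$, we conclude that
$N(T)=O(\hbar)$.  By symmetry, both $N(T)$ and $N'(T)$ are $O(\hbar)$ for all
$T\in\cS\cup\cS'$.

Fix such a $T$, and let $y\in\cS^2$ and $y'\in\cS'^2$ have the same symbol.
Take $u$ and $u'$ as in Lemma \ref{null}(1), for $x$ and $x'$ respectively,
with the same symbol.  Then $\partial y$ is close to $\partial(u*y)$, and
$\partial y'$ is close to $\partial(u'*y')$.  The estimate above gives
$\partial(u*y-u'*y)\to0$.  Also $\partial(u'*(y-y'))\to0$ by \eqref{sym}, since
$\varphi_{R(y-y')}\to0$.  So $[y-y',T]=o(\hbar)$.  Applying this to each
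argument of a commutator in turn proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a linear basis of $C_c^\infty(G)$ consisting of real functions, and
lift it to self-adjoint elements of $\cS^2$.  This defines $Q$.

Suppose $s_n=0$ for $\cU$--almost all $n$.  Then $[Qf,Qf']=O(\hbar)$ for {\em
every\/} positive family $\hbar\to0$, by Proposition \ref{spread} and Lemma
\ref{easy}(1).  This forces (A).

Otherwise take $\hbar=s$.  Propositions \ref{spread}, \ref{bracket},
\ref{modular} and \ref{jacobi} give the formulas in (B), the last one being
extended to all $t$ by the group law.  By Proposition \ref{nonzero}, $\pi\ne0$.

Finally, consider two constructions, at least one of which is in case (B).
Put $\pi=0$ in case (A).  Proposition \ref{unique} gives
$$
\Bigl(\lim\frac s{s+s'}\Bigr)\pi=\Bigl(\lim\frac{s'}{s+s'}\Bigr)\pi'.
$$
One of the two limits is at least $1/2$, and the corresponding bivector is not
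zero.  Hence both sides are non-zero, which is the last assertion.
\end{proof}

The theorem turns facts about Lie bialgebras into restrictions on all
deformations in the sense of Definition \ref{conv}.  Here are the simplest
instances.

\begin{cor}
Suppose that $(M_n,\Delta_n)$ converges to $G$.
\begin{enumerate}
\item If $G$ is $\mathbb R$ or a torus, then {\rm(A)} holds.
\item If the $\varphi_n$ are traces and {\rm(B)} holds, then the dual Lie
algebra $\Gg^*$ is unimodular.
\item If the $\varphi_n$ are traces and $G$ is locally isomorphic to $SU(2)$ or
$SL(2,\mathbb R)$, then {\rm(A)} holds.
\end{enumerate}
\end{cor}

\begin{proof}
The groups in (1) carry no non-zero multiplicative bivector field.  In (2) we
have $\sigma_t=\id$, so $\mathsf m=0$; and $\mathsf m(e)\in\Gg$ is, up to sign,
the character $\operatorname{tr}\operatorname{ad}$ of $\Gg^*$.  For (3), every
cobracket on a three dimensional simple Lie algebra is a coboundary, and so has
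the form $\xi\mapsto\xi\wedge\eta$ for some $\eta\in\Gg$.  The above character
is then $\pm2\eta$, so it vanishes only if the cobracket does.
\end{proof}

Part (2) agrees with the example of \cite{Ka}, where the Haar weight is a trace
and the dual Lie algebra is the Heisenberg Lie algebra.

\begin{thebibliography}{99}

\bibitem{An} R.~F.~V. Anderson, \emph{The Weyl functional calculus},
J. Funct. Anal. \textbf{4} (1969), 240--267.

\bibitem{BS} S.~Baaj and G.~Skandalis, \emph{Unitaires multiplicatifs et
dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 425--488.

\bibitem{Bl} E.~Blanchard, \emph{D\'eformations de $C^*$-alg\`ebres de Hopf},
Bull. Soc. Math. France \textbf{124} (1996), 141--215.

\bibitem{DF} K.~De Commer and M.~Flor\'e, \emph{A field of quantum upper
triangular matrices}, Int. Math. Res. Not. (2017), no.~16, 5047--5077.

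\bibitem{DM} J.~Dixmier and P.~Malliavin, \emph{Factorisations de fonctions et
de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. (2)
\textbf{102} (1978), 305--330.

\bibitem{Dr} V.~G. Drinfeld, \emph{Quantum groups}, Proc. Internat. Congress of
Mathematicians (Berkeley, 1986), Amer. Math. Soc., 1987, pp.~798--820.

\bibitem{En} M.~Enock, \emph{Continuous fields of $C^*$-algebras and Lesieur's
quantum groupoids}, arXiv:math/0605512.

\bibitem{Gl} A.~M. Gleason, \emph{Groups without small subgroups},
Ann. of Math. (2) \textbf{56} (1952), 193--212.

\bibitem{Ha} U.~Haagerup, \emph{Normal weights on $W^*$-algebras},
J. Funct. Anal. \textbf{19} (1975), 302--317.

\bibitem{Ka} B.-J. Kahng, \emph{Non-compact quantum groups arising from
Heisenberg type Lie bialgebras}, J. Operator Theory \textbf{44} (2000),
303--334.

\bibitem{KV1} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups},
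Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.

\bibitem{KV2} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups in
the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem{Li} H.~Li, \emph{Strict quantizations of almost Poisson manifolds},
Comm. Math. Phys. \textbf{257} (2005), 257--272.

\bibitem{LW} J.-H. Lu and A.~Weinstein, \emph{Poisson Lie groups, dressing
transformations, and Bruhat decompositions}, J. Differential Geom. \textbf{31}
(1990), 501--526.

\bibitem{MZ} D.~Montgomery and L.~Zippin, \emph{Topological transformation
groups}, Interscience, New York, 1955.

\bibitem{Na} G.~Nagy, \emph{A deformation quantization procedure for
$C^*$-algebras}, J. Operator Theory \textbf{44} (2000), 369--411.

\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{Quantized algebras of functions on
homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. \textbf{312}
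(2012), 223--250.

\bibitem{R1} M.~A. Rieffel, \emph{Deformation quantization of Heisenberg
manifolds}, Comm. Math. Phys. \textbf{122} (1989), 531--562.

\bibitem{R2} M.~A. Rieffel, \emph{Compact quantum groups associated with toral
subgroups}, Contemp. Math. \textbf{145} (1993), 465--491.

\bibitem{Sh} A.~J.-L. Sheu, \emph{Quantization of the Poisson $SU(2)$ and its
Poisson homogeneous space---the $2$-sphere}, Comm. Math. Phys. \textbf{135}
(1991), 217--232.

\bibitem{We} A.~Weinstein, \emph{The modular automorphism group of a Poisson
manifold}, J. Geom. Phys. \textbf{23} (1997), 379--394.

\end{thebibliography}

\end{document}
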